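# A short proof of the Chow–Dietmann bound for polynomials with small Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow and Dietmann proved that, for $n\ge3$ with $n\notin\{7,8,10\}$, there are $O(H^{n-1.017})$ monic irreducible integer polynomials of degree $n$ and height at most $H$ whose Galois group does not contain $A_n$. We give a short proof, valid for every $n\ge3$, with exponent $n-1.03$. It uses only textbook facts and no computer calculation. The new idea is to fix the remainder of the polynomial modulo an auxiliary polynomial with Galois group $S_{n-2}$.

## 1. Introduction

Let $\mathcal P_n(H)$ be the set of irreducible polynomials $f=X^n+a_1X^{n-1}+\dots+a_n\in\mathbb Z[X]$ with all $|a_i|\le H$. Throughout, $H\ge2$, the number $\varepsilon>0$ is small, and implied constants may depend on $n$ and $\varepsilon$.

**Theorem 1.** *For every $n\ge3$, the number of $f\in\mathcal P_n(H)$ whose Galois group does not contain $A_n$ is $O(H^{n-1.03})$.*

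For $n\ge5$ this follows from a bound for each group. Write $G_{ij}$ for the subgroup of $G$ fixing both $i$ and $j$.

**Theorem 2.** *Let $n\ge5$, and let $G\le S_n$ be a transitive group not containing $A_n$. Put*
$$d=\frac{n!}{|G|},\qquad e=\min_{i\ne j}\frac{(n-2)!}{|G_{ij}|},\qquad \kappa(d,e)=\frac2{\sqrt d}+\frac1e\Bigl(1-\frac1{\sqrt d}\Bigr).$$
*Then there are $O(H^{n-2+\kappa(d,e)+\varepsilon})$ polynomials $f\in\mathcal P_n(H)$ whose Galois group lies in a conjugate of $G$.*

### Previous results

Van der Waerden conjectured in 1936 that only $o(H^{n-1})$ members of $\mathcal P_n(H)$ have Galois group other than $S_n$. Dietmann [10] proved the bound $O(H^{n-1+1/d+\varepsilon})$ for a group of index $d$. Chow and Dietmann settled $n=3,4$ in [7]. In [8] they proved Theorem 1 with exponent $n-1.017$ for $n\notin\{7,8,10\}$. Their proof has two separate parts.

- For $n=5,6$ it uses Salberger's global determinant method and a computer analysis of four explicit resolvents.
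- For larger $n$ it uses theorems of Heath-Brown and Pila, a new quantitative Hilbert irreducibility theorem, and the Galois theory of two-parameter families.

Bhargava [4] then proved the bound $O(H^{n-1})$ for all $G\ne S_n$, using Fourier analysis and bounds for the number of number fields. For primitive $G\not\supseteq A_n$ he obtained $O(H^{n-2})$ when $n\ge10$, and $O(H^{7.06})$ when $n=9$. Combined with Widmer's bound for imprimitive groups [13] (see also [2]), this gives a second proof for $n\ge9$, with better exponents. Ben-Porath [3] has further improvements for special families of groups.

Bhargava's theorem does not give a power saving for $\mathrm{AGL}_1(5)\le S_5$ or $\mathrm{PGL}_2(5)\le S_6$, which contain double transpositions. For these groups I know of no earlier proof other than that of [8]. A recent preprint [1] concerns the full conjecture; I have not been able to consult it.

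### What is new

The contribution is the proof. Theorem 1 contains the main theorem of [8], but I do not claim record exponents in individual degrees.

As in [8], we cut the space of polynomials into slices, lift each slice to a resolvent variety, and cover the integer points by subvarieties. The difficulty is that a subvariety of low degree may carry many points.

In [8] the slices are obtained by fixing coefficients of $f$. We instead fix $f$ **modulo a polynomial $h$ of degree $n-2$ with Galois group $S_{n-2}$**. As $f$ goes to infinity along any curve in such a slice, $n-2$ of its roots tend to the roots of $h$. Since $h$ has a large Galois group, $f$ can have a small Galois group only along curves of large degree (Lemma 4).

This controls every curve in every relevant slice, so there are no degenerate slices and no lines to exclude. The simplest form of the determinant method then suffices, and we prove it in full (Lemma 5). All degrees $n\ge5$ and all groups, primitive or not, are handled together. None of the results listed above is used.

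Several ideas are borrowed. Combining resolvents with the determinant method comes from [8, 10], and choosing the resolvent from a family comes from [6]. Lemma 5 is Heath-Brown's $p$-adic version [11] of the method of Bombieri and Pila [5]. Finding subgroups of a Galois group by local analysis is classical; compare [9]. The quartic argument in §6 shortens one in [7].

## 2. Groups and resolvents

In §§2–5 we assume $n\ge5$, and $G,d,e$ are as in Theorem 2.

**Lemma 3.**

(a) *A transitive subgroup of $S_n$ that contains the alternating group on some $n-2$ letters contains $A_n$.*

(b) *We have $e\ge3$. Moreover, either $d\ge7$ or $d=e=6$.*

*Proof.* (a) Let $\Omega$ be the set of $n-2$ letters. The group contains the alternating group on each translate of $\Omega$. These translates cover all the letters, and each meets $\Omega$ because $2(n-2)>n$. The claim follows, since the alternating groups on two overlapping sets of size at least $3$ generate the alternating group on their union.

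(b) A subgroup of index at most $2$ in $S_{n-2}$ contains $A_{n-2}$, so (a) gives $e\ge3$.

The kernel of the action of $S_n$ on $S_n/G$ is normal and does not contain $A_n$. It is therefore trivial, so $d\ge n$. Since $n$ divides $|G|$, the only cases with $d\le6$ are $(n,|G|)=(5,20)$ and $(6,120)$. Both have $d=6$.

In the first case $G$ contains a $5$-cycle, hence no transposition, and it has no element of order $3$. So every $G_{ij}$ is trivial. In the second case each point stabiliser has order $20$, so it contains a $5$-cycle and is transitive on the other five letters. So every $G_{ij}$ has order $4$. In both cases $e=6$. ∎

Let $f$ be monic of degree $n$ over a field $K\supseteq\mathbb Q$, with roots $\alpha_1,\dots,\alpha_n$. Given $\mathbf u\in\mathbb Z^{n+1}$, define the resolvent
$$\Phi_f(Y)=\prod_{\sigma G\in S_n/G}(Y-\rho_{\sigma G}),\qquad \rho_{\sigma G}=\prod_{\tau\in\sigma G}\bigl(u_0+u_1\alpha_{\tau(1)}+\dots+u_n\alpha_{\tau(n)}\bigr).$$
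It is monic of degree $d$. By symmetry, its coefficients are integer polynomials in those of $f$.

Call $f$ *good* for $\mathbf u$ if both $f$ and $\Phi_f$ have nonzero discriminant. In that case $\mathrm{Gal}(f/K)$ permutes the roots of $\Phi_f$ exactly as it permutes $S_n/G$. So for good $f$:

- **(R1)** $\Phi_f$ has a root in $K$ if and only if $\mathrm{Gal}(f/K)$ lies in a conjugate of $G$.
- **(R2)** If $\mathrm{Gal}(f/K)=S_n$, then $\Phi_f$ is irreducible over $K$.

Every separable $f$ is good for some $\mathbf u$ with entries $O(1)$. Indeed, by unique factorisation the $\rho_{\sigma G}$ are distinct as polynomials in $\mathbf u$. The product of their differences is thus a nonzero polynomial of bounded degree, and it cannot vanish on a grid whose side exceeds that degree.

## 3. The key lemma

Fix a monic $h\in\mathbb Z[X]$ of degree $n-2$ with Galois group $S_{n-2}$. The existence of such polynomials is classical; one example is $X^{n-2}-X-1$ [12]. Given a nonzero $r\in\mathbb Z[X]$ of degree less than $n-2$, put
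$$f_{a,b}=(X^2+aX+b)\,h(X)+r(X).$$

**Lemma 4.** *Let $K$ be a function field in one variable over $\mathbb Q$, and let $a,b\in K$ be not both algebraic over $\mathbb Q$. Suppose that $f=f_{a,b}$ is separable, with Galois group $\Gamma$ over $K$. Then there are a transcendental $t\in\{a,b\}$ and roots $\alpha\ne\beta$ of $f$ such that*
$$[K:\mathbb Q(t)]\cdot|\Gamma_{\alpha\beta}|\ge(n-2)!.$$

*Proof.* Choose a place of $K$ at which $a$ or $b$ has a pole. Its absolute value $|\cdot|$ is trivial on $\mathbb Q$. Let $t$ be the larger of $a,b$ in absolute value, so that $|t|>1$.

The completion $\hat K$ is an extension of $K_0=\mathbb Q((1/t))$ of degree at most $[K:\mathbb Q(t)]$. Let $L$ be the splitting field of $f$ over $\hat K$, and let $D=\mathrm{Gal}(L/\hat K)\le\Gamma$. Let $\iota$ be the ramification index of $L/K_0$.

The polynomial $f/t$ has integral coefficients. It reduces to $(\lambda X+\mu)h(X)$, where $\lambda,\mu$ lie in the residue field of $\hat K$ and are not both zero. By Gauss's lemma,
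$$\prod_{i=1}^n\max(1,|\alpha_i|)=|t|,\tag{1}$$
and the reductions of the roots of $f$ on the projective line are, with multiplicity,
$$\text{the } n-2 \text{ roots of } h,\qquad \infty,\qquad \xi=-\mu/\lambda.$$
In particular $h$ splits in the residue field of $L$. That field therefore has degree at least $(n-2)!$ over $\mathbb Q$, the residue field of $K_0$. Hence
$$\iota\,(n-2)!\le[L:K_0]\le[K:\mathbb Q(t)]\cdot|D|.$$
It now suffices to find roots $\alpha\ne\beta$ with $[D:D_{\alpha\beta}]\le\iota$. Note that $D$ preserves absolute values, and that its action on reductions fixes $\infty$ and $\xi$.

Suppose first that $\xi$ is neither $\infty$ nor a root of $h$. Then exactly one root $\alpha$ reduces to $\infty$, and exactly one root $\beta$ reduces to $\xi$. The group $D$ fixes both, and we are done.

Otherwise exactly two roots $\alpha,\beta$ reduce to $\xi$, and $D$ preserves this pair. If $D$ fixes both, we are again done. So suppose that some element of $D$ swaps them. Then $[D:D_{\alpha\beta}]=2$, and there are two possibilities.

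- If $\xi=\infty$, then $|\alpha|=|\beta|$, so (1) gives $|\alpha|=|t|^{1/2}$.
- If $h(\xi)=0$, Hensel's lemma lifts $\xi$ to a root $\eta\in\hat K$ of $h$, and $|\eta-\alpha|=|\eta-\beta|$. Of the other roots of $f$, one has absolute value $|t|$ by (1), and the rest lie at distance $1$ from $\eta$. Thus $|f(\eta)|=|t|\,|\eta-\alpha|^2$. But $f(\eta)=r(\eta)$ is a nonzero algebraic number, so $|f(\eta)|=1$. Hence $|\eta-\alpha|=|t|^{-1/2}$.

The value group of $K_0$ is $|t|^{\mathbb Z}$, so $\iota\ge2$ in both cases. ∎

## 4. The determinant lemma

Call an integer polynomial *moderate* if its degree is $O(1)$ and its coefficients are at most $H^{O(1)}$ in absolute value. The constants in a conclusion may depend on those in the hypotheses.

Sums, products, derivatives, compositions and resultants of moderate polynomials are moderate. The roots of a nonzero moderate polynomial in one variable have size at most $H^{O(1)}$, so its divisors in $\mathbb Z[X]$ are moderate. Divisors in several variables are moderate too, by the substitution $X_i\mapsto X^{q^{i-1}}$ with $q$ one more than the degree.

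**Lemma 5.** *Let $s\in\{1,2\}$ and $1\le M\le H^{O(1)}$. Let $\Psi(x_1,\dots,x_s,y)$ be moderate, irreducible over $\mathbb Q$, and of degree $m\ge1$ in $y$. Put $\theta=m^{-1/s}$ and $P=M^\theta H^\varepsilon$. Then the set*
$$\mathcal Z=\{(\mathbf x,y)\in\mathbb Z^{s+1}:\ \Psi(\mathbf x,y)=0,\ \ \partial_y\Psi(\mathbf x,y)\ne0,\ \ \max_i|x_i|\le M\}$$
*is a union of $O(P^s)$ sets $\mathcal S$, each with the following properties.*

1. *The points of $\mathcal S$ are all congruent modulo some prime $p$ with $P\le p\ll P$.*
2. *Some nonzero moderate polynomial $R(\mathbf x)$ vanishes on $\mathcal S$.*

*Proof.* At a point of $\mathcal Z$ the polynomial $\Psi(\mathbf x,\cdot)$ is nonzero, so $|y|\le H^{O(1)}$ and $0<|\partial_y\Psi|\le H^{O(1)}$. Thus $\partial_y\Psi$ has $O(1)$ prime factors $p\ge H^\varepsilon$. By Bertrand's postulate, we can choose $O(1)$ primes with $P\le p\ll P$ so that, at each point of $\mathcal Z$, one of them does not divide $\partial_y\Psi$.

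For each chosen $p$, split the points with $p\nmid\partial_y\Psi$ into residue classes modulo $p$. There are at most $mp^s$ nonempty classes. Let $\mathcal S$ be one of them. It remains to find $R$.

Let $k$ be a large integer and put $w=sk/(s+1)$. Consider the $N=m\binom{k+s}{s}$ monomials $\mathbf x^{\mathbf i}y^j$ with $|\mathbf i|\le k$ and $j<m$. Let $\Delta$ be the determinant of their values at any $N$ points of $\mathcal S$, with one column for each monomial. The mean of $|\mathbf i|$ is $w$, so
$$|\Delta|^{1/N}\le NM^wH^{C}.\tag{2}$$
Here and below $C$ is a large constant independent of $k$.

Fix $(\mathbf x_0,y_0)\in\mathcal S$. By Hensel's lemma, on $\mathcal S$ the coordinate $y$ is given by a single power series in $\mathbf x-\mathbf x_0$ with coefficients in $\mathbb Z_p$. So each column is a convergent $\mathbb Z_p$-linear combination of the vectors $v_{\mathbf l}$, where $v_{\mathbf l}$ lists the values of $(\mathbf x-\mathbf x_0)^{\mathbf l}$. The vector $v_{\mathbf l}$ is divisible by $p^{|\mathbf l|}$.

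Expand $\Delta$ by multilinearity. Terms with a repeated $\mathbf l$ vanish. Hence $p^\nu\mid\Delta$, where $\nu=\delta_1+\dots+\delta_N$ and $\delta_1\le\delta_2\le\cdots$ are the degrees of all the monomials in $s$ variables. We have $j\le\binom{\delta_j+s}{s}\le(\delta_j+s)^s/s!$ and $s!N\ge mk^s$, so
$$\nu\ge\int_0^N(s!\,x)^{1/s}\,dx-sN\ge N(w/\theta-s).$$
If $\Delta\ne0$, it follows that
$$|\Delta|^{1/N}\ge p^{w/\theta-s}\ge M^wH^{\varepsilon w-C}.\tag{3}$$
Together, (2) and (3) give $H^{\varepsilon w-2C}\le N$. Since $H\ge2$, $w\ge k/2$ and $N\ll k^2$, this is false for a suitable $k=O(1)$. Fix such a $k$. Then every $\Delta$ vanishes.

The matrix of values of our monomials on $\mathcal S$ therefore has rank less than $N$. Cramer's rule gives a nonzero moderate polynomial $F$ that vanishes on $\mathcal S$ and has $\deg_yF<m$. As $\Psi$ is irreducible, $R=\mathrm{Res}_y(\Psi,F)$ is nonzero. It is moderate and vanishes on $\mathcal S$. ∎

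**Corollary 6.** *If $s=1$, there are $O(M^{1/m}H^\varepsilon)$ integers $x$ with $|x|\le M$ for which $\Psi(x,\cdot)$ has an integer root.*

*Proof.* Each set $\mathcal S$ accounts for $O(1)$ values of $x$. If $\Psi=\partial_y\Psi=0$ at a point, then $x$ is one of the $O(1)$ zeros of the nonzero polynomial $\mathrm{Res}_y(\Psi,\partial_y\Psi)$. ∎

## 5. Proof of Theorem 2

Divide $f\in\mathcal P_n(H)$ by $h$. This writes $f=f_{a,b}$, where $a$, $b$ and the coefficients of $r$ are integers of size at most $M$, for some $M\asymp H$. The remainder $r$ is nonzero because $f$ is irreducible. Also, $f$ is good for one of $O(1)$ vectors $\mathbf u$.

There are $O(H^{n-2})$ choices of $(r,\mathbf u)$. Fix one, and let $\Phi(A,B,Y)$ be the resolvent of $f_{A,B}$. It is moderate, and monic of degree $d$ in $Y$. Put
$$\mathcal T=\{(a,b,y)\in\mathbb Z^3:\ |a|,|b|\le M,\ \ f_{a,b}\text{ is irreducible and good},\ \ \Phi(a,b,y)=0\}.$$
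A rational root of a monic integer polynomial is an integer. So by (R1) it suffices to prove
$$|\mathcal T|\ll H^{\kappa(d,e)+3\varepsilon}.\tag{4}$$
We may assume that $\mathcal T$ contains a point $(a_0,b_0,y_0)$. Write $\theta=1/\sqrt d$.

**Step 1: $\Phi$ is irreducible.** The polynomial $f_{a_0,t}$ is irreducible and good over $\mathbb Q(t)$, because its specialisation at $t=b_0$ is irreducible and good. By Lemma 4 with $K=\mathbb Q(t)$, its Galois group contains the symmetric group on $n-2$ of the roots. By Lemma 3(a), the group is $S_n$. So $\Phi(a_0,t,Y)$ is irreducible by (R2). Since $\Phi$ is monic in $Y$, it too is irreducible over $\mathbb Q$.

**Step 2: covering by curves.** Goodness implies $\partial_Y\Phi\ne0$ on $\mathcal T$. Lemma 5 with $s=2$ therefore writes $\mathcal T$ as a union of
$$O(H^{2\theta+2\varepsilon})\tag{5}$$
nonempty subsets $\mathcal S$. Each lies in one residue class modulo a prime $p\asymp H^{\theta+\varepsilon}$, and satisfies an equation $R(A,B)=0$ with $R$ nonzero and moderate.

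After splitting each $\mathcal S$ into $O(1)$ parts, we may assume that $R$ is irreducible. Since $\Phi$ is monic in $Y$, the curve $\Phi=R=0$ has at most $d$ irreducible components over $\mathbb Q$, each mapping onto the plane curve $R=0$. After splitting once more, we may assume that $\mathcal S$ lies on one component $\mathcal C$.

**Step 3: each curve has large degree.** Let $K=\mathbb Q(a,b,y)$ be the function field of $\mathcal C$, where $a,b,y$ now denote the coordinate functions. The polynomial $f_{a,b}$ is good over $K$, because it is good at the points of $\mathcal S$. Its resolvent has the root $y\in K$. By (R1), its Galois group lies in a conjugate of $G$.

Lemma 4 now gives a transcendental $t\in\{a,b\}$ with
$$m:=[K:\mathbb Q(t)]\ge e.$$
The rest of the argument is symmetric in $a$ and $b$, so suppose that $t=a$. Then $R$ involves $B$, and $m\le d\deg R=O(1)$.

**Step 4: counting on the curve.** For some integer $c=O(1)$, the function $z=y+cb$ generates $K$ over $\mathbb Q(a)$. This is because each pair among the $m$ embeddings of $K$ over $\mathbb Q(a)$ excludes at most one value of $c$.

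Let $\Psi\in\mathbb Z[A,Z]$ be irreducible with $\Psi(a,z)=0$. It has degree $m$ in $Z$. It is moderate, because it divides
$$\mathrm{Res}_B\bigl(R(A,B),\ \Phi(A,B,Z-cB)\bigr),$$
which is nonzero since $R\nmid\Phi$.

On $\mathcal S$ the function $z$ takes integer values, and $a=a_*+px$, where $a_*$ is the value at one fixed point and $x$ is an integer with $x\ll H^{1-\theta}$. Apply Corollary 6 to $\Psi(a_*+px,Z)$. It shows that $a$ takes $O(H^{(1-\theta)/m+\varepsilon})$ values on $\mathcal S$.

As $R$ is irreducible and involves $B$, each value of $a$ allows $O(1)$ values of $b$. Each pair $(a,b)$ allows at most $d$ values of $y$. Since $m\ge e$, we obtain
$$|\mathcal S|\ll H^{(1-\theta)/e+\varepsilon}.$$
Multiplying by (5) gives (4). ∎

## 6. Proof of Theorem 1

**Degrees $n\ge5$.** The function $\kappa(d,e)$ decreases in each variable, and
$$\kappa(7,3)=\frac13+\frac5{3\sqrt7}<0.964,\qquad \kappa(6,6)=\frac16+\frac{11}{6\sqrt6}<0.916.$$
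By Lemma 3(b) and Theorem 2, each of the finitely many groups $G$ contributes $O(H^{n-1.03})$.

**Degree 3.** Every transitive subgroup of $S_3$ contains $A_3$, so there is nothing to count.

**Degree 4.** A transitive subgroup of $S_4$ not containing $A_4$ has order $4$ or $8$. It therefore fixes one of the three roots $\alpha_1\alpha_2+\alpha_3\alpha_4,\dots$ of the cubic resolvent
$$Y^3-a_2Y^2+(a_1a_3-4a_4)Y-(a_1^2a_4-4a_2a_4+a_3^2).$$
So this cubic has an integer root $y$, and the sizes of its coefficients give $y\ll H$. As observed in [7], the equation for $y$ can be rewritten as
$$UV=W^2,\qquad\text{where}\quad U=y^2-4a_4,\quad V=a_1^2-4a_2+4y,\quad W=a_1y-2a_3.$$
The integers $U,V,W$ are $O(H^2)$, and $(U,V,W,y,a_1)$ determines $f$.

If $W=0$, then $|a_1y|\le2H$, so there are $O(H\log H)$ choices of $(a_1,y,a_3)$. The equation $UV=0$ then leaves $O(H)$ choices of $(a_2,a_4)$.

If $W\ne0$, the divisor bound gives $O(H^\varepsilon)$ choices of $(U,V)$ for each $W$. Given $U$, the condition $y^2=U+O(H)$ allows $O(H|U|^{-1/2})$ values of $y$. Indeed, either $U\ll H$ and $y\ll H^{1/2}$, or else $U>0$ and $|y|=U^{1/2}+O(HU^{-1/2})$, where $HU^{-1/2}\gg1$. In the same way, $V$ allows $O(H|V|^{-1/2})$ values of $a_1$.

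The total number of quartics is therefore
$$\ll H^2\log H+H^{2+\varepsilon}\sum_{0<|W|\ll H^2}\frac1{|W|}\ll H^{2+2\varepsilon}\ll H^{4-1.03}.\qquad∎$$
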